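\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kl}{\mathfrak{k}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
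\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Singularities and equations of closures of\\ orthogonal nilpotent symmetric orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which nilpotent orbits of $SO(n)$ in the symmetric matrices have normal closure, over any algebraically closed field of characteristic different from $2$. We prove that the closure of every nilpotent $O(n)$-orbit, normal or not, is Cohen--Macaulay, and we give generators of its ideal. In characteristic zero the normal closures have rational singularities. The proofs rest on an induction on equivariant free resolutions, which replaces the auxiliary complete intersection of Kraft and Procesi.
\end{abstract}

\section*{Introduction}

Kraft and Procesi \cite{KP} proved that closures of nilpotent conjugacy classes in $\gl(n)$ are normal and Cohen--Macaulay in characteristic zero, by writing them as quotients of complete intersections. Donkin \cite{Do} carried the normality over to all characteristics by means of good filtrations. Weyman \cite{We} found generators of the ideals of these varieties in characteristic zero.

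The situation is different for the symmetric spaces of Kostant and Rallis \cite{KR}. Consider the pair $(\gl(n),\mathfrak o(n))$, that is, the action of $O(n)$ on the space $\p$ of symmetric matrices. Its nilpotent orbits $C_\lambda$ are indexed by the partitions $\lambda$ of $n$. Sekiguchi \cite{Se} and Ohta \cite{Oh} showed that many of them have non-normal closure. Trevisiol \cite{Tr} then proved that, over $\mathbb C$, the variety $\ov{C_\lambda}$ is normal exactly when
\begin{equation}\label{eq:step}
\lambda_i-\lambda_{i+1}\le 1\qquad\text{for all } i\ge1,
\end{equation}
where $\lambda$ is extended by zeros. Following him, we call \eqref{eq:step} the \emph{$1$-step condition}. If all parts of $\lambda$ are even, then $\ov{C_\lambda}$ has two irreducible components, which are closures of $SO(n)$-orbits. The problem of their normality is raised in \cite{Tr} and left open there.

More is known for two special kinds of orbits. The full nilpotent cone is a reduced complete intersection; see \cite{KR}, and Jeffries, Pandey and Singh \cite{JPS} for odd characteristic. The orbits of matrices of square zero occur in the local models of Pappas and Rapoport, who used these models to obtain normality results and conjectured a set of equations \cite[\S5]{PR}. Luo \cite{Luo} has recently determined the ideal for $\lambda=(2^s,1^{n-2s})$ with $n>2s$, when the characteristic is $0$, or odd and at least $2s-1$.

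Throughout the paper $k$ is an algebraically closed field of characteristic different from $2$. Our main result solves the problem of \cite{Tr} and removes the restriction to characteristic zero.

\begin{theorem}\label{thm:main}
Let $A$ be a nilpotent symmetric $n\times n$ matrix over $k$ with partition $\lambda$.
\begin{enumerate}
\item The closure of the $O(n)$-orbit of $A$ is normal if and only if $\lambda$ satisfies the $1$-step condition.
\item The closure of the $SO(n)$-orbit of $A$ is normal if and only if $\lambda$ satisfies the $1$-step condition or $\lambda=(2,\dots,2)$.
\item If $k$ has characteristic zero, these normal closures have rational singularities.
\end{enumerate}
\end{theorem}

We deduce it from a description of $\ov{C_\lambda}$ which holds for every partition. Put
\[
\kappa_b(\lambda)=\sum_{i\le b}\max(\lambda_i-1,0).
\]
For sequences of indices $I,J,H$, let $A_{IH,JH}$ be the submatrix of $A$ whose rows are indexed by $I$ followed by $H$, and whose columns are indexed by $J$ followed by $H$.

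\begin{theorem}\label{thm:cm}
For every partition $\lambda$ of $n$, the variety $\ov{C_\lambda}$ is Cohen--Macaulay. Its ideal in $k[\p]$ is generated by the polynomials
\[
\sum_{H\subseteq\{1,\dots,n\},\ |H|=j-b}\det A_{IH,JH},\qquad |I|=|J|=b,\quad 0\le b\le j\le n,\quad j>\kappa_b(\lambda).
\]
Moreover $\ov{C_\lambda}$ is the scheme-theoretic intersection of $\p$ with the closure of the $\GL(n)$-conjugacy class of type $\lambda$.
\end{theorem}

These are the restrictions to $\p$ of the polynomials used by Weyman. For matrices of square zero we obtain the orthogonal case of \cite[Conjecture 5.2]{PR}, in every odd characteristic and including $n=2s$.

\begin{corollary}\label{cor:PR}
Let $0\le 2s\le n$. The closed subscheme of $\p$ defined by $A^2=0$, $\det(t-A)=t^n$ and $\Lambda^{s+1}A=0$ is reduced and Cohen--Macaulay.
\end{corollary}

Characteristic $2$ has to be excluded, since there the coefficients of the characteristic polynomial do not generate a radical ideal for $n\ge2$ \cite{JPS}. Concerning part 3 of Theorem~\ref{thm:main}, a preprint of Cook \cite{Co} states that normalizations of nilpotent orbit closures in symmetric spaces always have rational singularities. We do not use that statement.

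As in \cite{KP,Oh,Tr}, we remove one column of $\lambda$ at a time, and as in \cite{Do} we use good filtrations. We do not need the auxiliary variety of these papers to be a complete intersection. Instead we carry a free resolution through the induction, together with a bound on its weights. The bound makes certain modules of covariants Cohen--Macaulay, and this in turn reproduces the bound one step later.

The paper is organized as follows. Section~\ref{sec:orb} fixes the notation and Section~\ref{sec:good} collects what we need from representation theory. Section~\ref{sec:cov} contains the main technical result, on modules of covariants. Theorem~\ref{thm:cm} is proved in Sections~\ref{sec:cm} and~\ref{sec:eq}, and Theorem~\ref{thm:main} in Sections~\ref{sec:nor} and~\ref{sec:rat}.

\section{Symmetric nilpotent orbits}\label{sec:orb}

Let $V$ be a vector space of dimension $n$ with a non-degenerate symmetric bilinear form. We write $A^*$ for the adjoint of $A$, and $\gl(V)=\kl(V)\oplus\p(V)$ for the decomposition into skew-adjoint and self-adjoint endomorphisms. Put $S_V=k[\p(V)]$. The form identifies $\p(V)$ with $S^2V$, so the action of $O(V)$ extends to $\GL(V)$ by $g\cdot A=gAg^*$. The $\GL(V)$-orbit closures are the varieties $D_r=\{A:\rk A\le r\}$, of codimension $\binom{n-r+1}2$.

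Two similar elements of $\p(V)$ are conjugate under $O(V)$ \cite[Lemma 2.4]{JPS}. In particular, a general element is diagonal in some orthonormal basis. Let $E_\ell=k[t]/(t^\ell)$, with $(u,v)$ equal to the coefficient of $t^{\ell-1}$ in $uv$. Multiplication by $t$ on the orthogonal sum $\bigoplus_iE_{\lambda_i}$ represents the nilpotent orbit $C_\lambda$.

We denote by $\widehat\lambda$ the dual partition and by $\le$ the dominance order. An element $A\in C_\lambda$ has $\rk A^j=n_j:=\sum_{i>j}\widehat\lambda_i$. Hence
\[
X_\lambda:=\bigcup_{\mu\le\lambda}C_\mu=\{A\in\p(V):\rk A^j\le n_j\text{ for all }j\}
\]
is closed. The equality $X_\lambda=\ov{C_\lambda}$, well known over $\mathbb C$, will follow from Theorem~\ref{thm:cm}.

The usual dimension formula holds over $k$. Indeed, the Cayley transform shows that the stabilizer of $A$ is smooth, so the orbit map is separable. The maps $\ad A:\kl\to\p$ and $\ad A:\p\to\kl$ are adjoint up to sign for the trace form, so they have the same rank. Thus $\dim C_\lambda=\frac12(n^2-\sum\widehat\lambda_i^2)$, and
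\begin{equation}\label{eq:codim}
c(\lambda):=\dim\p(V)-\dim C_\lambda=\sum_i\binom{\widehat\lambda_i+1}2,\qquad
\dim C_\lambda-\dim C_\mu=\sum_j\sum_{i\le j}(\lambda_i-\mu_i).
\end{equation}

Let $W$ be a second orthogonal space, of dimension $r<n$, and let $L=\Hom(W,V)$. We use the maps of Kraft--Procesi and Ohta
\[
\pi:L\to\p(V),\quad \pi(B)=BB^*,\qquad\qquad \rho:L\to\p(W),\quad\rho(B)=B^*B.
\]
The first is $\GL(V)$-equivariant, and it identifies $k[D_r]$ with $k[L]^{O(W)}$ \cite{DP}. In particular $D_r$ is normal. Let $L^\circ\subseteq L$ be the set of injective maps, and let $D_r^\circ$ be the set of elements of rank exactly $r$.

\begin{lemma}\label{lem:column}
We have $L^\circ=\pi^{-1}(D_r^\circ)$. The map $\pi:L^\circ\to D_r^\circ$ is a principal $O(W)$-bundle, and $\rho$ is smooth on $L^\circ$. If $\lambda'$ is obtained from $\lambda$ by removing the first column and $r=|\lambda'|$, then
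\[
\pi(\rho^{-1}(X_{\lambda'}))\subseteq X_\lambda,\qquad \pi^{-1}(C_\lambda)=L^\circ\cap\rho^{-1}(C_{\lambda'}).
\]
\end{lemma}
\begin{proof}
An element $A$ of rank $r$ is a non-degenerate tensor in $S^2(\im A)$, and $\pi^{-1}(A)$ is its set of orthonormal frames. If $B$ is injective then $B^*$ is surjective, hence so is the differential $Y\mapsto Y^*B+B^*Y$ of $\rho$. The inclusion follows from $\rk(BB^*)^{j+1}\le\rk(B^*B)^j$. Finally, an injective $B$ identifies $B^*B$ with the restriction of $BB^*$ to its image, which gives the last equality.
\end{proof}

\section{Good filtrations}\label{sec:good}

A module for a connected reductive group is called \emph{good} if it has a good filtration. A finite-dimensional module is \emph{tilting} if it and its dual are good. A \emph{good surjection} is an equivariant surjection whose source and kernel are good. In characteristic zero all modules are good, and all surjections are good. We use the following standard facts; see \cite[II.4 and II.E]{Ja}.

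\begin{enumerate}
\item[(G1)] Good modules have no higher cohomology. They are closed under extensions, direct summands, direct limits, quotients by good submodules, and tensor products \cite{Ma}. Hence a module with a finite left resolution by good modules is good, and so are the kernels in the resolution.
\item[(G2)] Good $\GL(V)$-modules remain good for Levi subgroups \cite{Ma} and for $SO(V)$ \cite{vdK}. If $N$ is good for $G_1\times G_2$, then $N^{G_2}$ is good for $G_1$.
\item[(G3)] The modules $\Lambda^aV$ are tilting, $S_V$ is good for $\GL(V)$ \cite{Bo}, and $k[L]$ is good for $\GL(V)\times\GL(W)$.
\item[(G4)] Let $P$ be good and let $\varphi:P\to N$ be surjective on highest weight vectors. Then $\ker\varphi$ is good. If $N$ is good too, then $\varphi$ is surjective.
\item[(G5)] Maps from tilting modules lift along good surjections. A composite of good surjections is a good surjection. If $\varphi\psi$ is a good surjection and the source of $\varphi$ is good, then $\varphi$ is a good surjection.
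\end{enumerate}
For the last assertion, note that the fibre product of $\varphi\psi$ and $\varphi$ is good and has $\ker\varphi$ as a direct summand.

We call an $O(V)$-module good or tilting if its restriction to $SO(V)$ is so. Since $2$ is invertible in $k$, the cohomology of $O(V)$ is a direct summand of that of $SO(V)$. So (G1), (G2) and (G5) apply to orthogonal groups as well.

Fix a basis of $V$. Let $s_{ij}$ be the corresponding coordinates on $S^2V$, and let $\delta_a=\det(s_{ij})_{i,j\le a}$. We write $\I(Y)$ for the ideal of a subvariety $Y$.

\begin{lemma}\label{lem:minors}
The highest weight vectors of the $\GL(V)$-module $k[D_r]$, $0\le r\le n$, are the multiples of the monomials in $\delta_1,\dots,\delta_r$. The ideal $\I(D_r)$ is good, and the minors define a good surjection
\[
\bigoplus_{a>r}(\Lambda^aV\otimes\Lambda^aV)^*\otimes S_V\longrightarrow\I(D_r).
\]
\end{lemma}
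\begin{proof}
The translates of the matrices $\diag(y_1,\dots,y_r,0,\dots,0)$ by the lower unitriangular group are dense in $D_r$. So a highest weight vector is determined by its restriction to these matrices. That restriction is a multiple of a monomial in the $y_i$, with weakly decreasing exponents by dominance. This proves the first claim.

By (G4), applied to $S_V\to k[D_r]$, the ideal $\I(D_r)$ is good. Its highest weight vectors are multiples of monomials in $\delta_1,\dots,\delta_n$ divisible by some $\delta_a$ with $a>r$. They lift to highest weight vectors of the source, and (G4) applies again.
\end{proof}

\begin{definition}
An $O(V)$-module is \emph{$d$-small} if all its weights have standard coordinates in $[-d,d]$. We denote by $\T_d(V)$ the category of direct summands of the graded equivariant $S_V$-modules $T\otimes S_V$, where $T$ is a graded $d$-small tilting module.
\end{definition}

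The category $\T_d(V)$ is closed under duality. In characteristic zero, the next lemma just describes the minimal free resolution.

\begin{lemma}\label{lem:res}
Let $S=S_V$, and let $\I$ be a homogeneous $O(V)$-stable ideal such that $R=S/\I$ is Cohen--Macaulay of codimension $c\ge1$. Suppose that $\I$ and $\Ext^c_S(R,S)$ are good and that $\Tor^S_*(R,k)$ is $d$-small. Then $R$ has an equivariant resolution
\[
0\to P_c\to\dots\to P_1\to P_0=S,\qquad P_i\in\T_d(V).
\]
\end{lemma}
\begin{proof}
We work with graded equivariant $S$-modules. By (G1), $\Ext^i(P,N)=0$ for $i>0$ when $P\in\T_d(V)$ and $N$ is good. Hence the bounded homotopy category of $\T_d(V)$ is a full triangulated subcategory $\mathcal D$ of the derived category. It is closed under direct summands by \cite[Theorem 2.8]{BS}.

The category $\mathcal D$ contains $F\otimes S$ for every finite-dimensional graded $d$-small module $F$. Indeed, the indecomposable tilting module of $SO(V)$ with highest weight $\chi$ is $d$-small whenever the coordinates of $\chi$ lie in $[-d,d]$. By induction on the highest weight, the restriction of $F$ to $SO(V)$ lies in the triangulated category generated by these modules. It remains to induce to $O(V)$ and take a direct summand.

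More generally, $\mathcal D$ contains every bounded complex $C$ of finitely generated modules such that $C\otimes^L_Sk$ has $d$-small homology. Let $j$ be the lowest internal degree in which $C$ has homology. The degree $j$ part $C_j$ is quasi-isomorphic to $(C\otimes^L_Sk)_j$, so $C_j\otimes S\in\mathcal D$. Replacing $C$ by the cone of $C_j\otimes S\to C$ removes the degree $j$ from $C\otimes_S^Lk$ and leaves the other degrees unchanged. After finitely many steps we reach an acyclic complex.

Thus $\I$ is quasi-isomorphic to a bounded complex in $\T_d(V)$. In a bounded complex of good modules with good homology, all cycles and boundaries are good, by (G1) and induction from the left. Therefore, if the last differential of such a complex in $\T_d(V)$ is surjective, it splits and the last term can be cancelled. In this way we obtain a finite resolution of $\I$, hence a finite resolution $P_\bullet$ of $R$ with $P_0=S$. The only cohomology of the dual complex is the good module $\Ext^c_S(R,S)$. The same cancellation, applied to the dual complex, removes the terms $P_i$ with $i>c$.
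\end{proof}

\section{Modules of covariants}\label{sec:cov}

Let $W$ and $L$ be as in Section~\ref{sec:orb}. In this section we put
\[
G=O(W),\qquad S=S_V,\qquad d=n-r+1,\qquad c_0=\binom d2,
\]
so that $c_0$ is the codimension of $D_r$. For a finite-dimensional $G$-module $T$, let
\[
\Theta(T)=(k[L]\otimes T)^G.
\]
This is a finitely generated $\GL(V)$-equivariant $k[D_r]$-module. It is good if $T$ is good, by (G2) and (G3).

\begin{proposition}\label{prop:cov}
Let $T$ be a $d$-small tilting $G$-module. Then $\Theta(T)$ is a maximal Cohen--Macaulay $k[D_r]$-module. The $O(V)$-module $\Tor^S_*(\Theta(T),k)$ is $d$-small, and
\[
\Ext^{c_0}_S(\Theta(T),S)\cong\Theta\bigl(T^*\otimes(\det W)^d\bigr)\otimes(\det V)^d.
\]
\end{proposition}

In characteristic zero, criteria of this kind for the Cohen--Macaulay property are due to Van den Bergh \cite{VdB}. The use of bounded ranges of weights is familiar from \cite{HL,SV}. We give a direct proof, starting with the weights.

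A basis of $V$ identifies $B\in L$ with a tuple $(x_1,\dots,x_n)\in W^n$, in such a way that $s_{ij}(BB^*)=(x_i,x_j)$. The diagonal torus of $\GL(V)$ gives a $\Z^n$-grading of $k[L]$, by the degrees in $x_1,\dots,x_n$.

\begin{lemma}\label{lem:window}
If $T$ is $d$-small and good, all multidegrees of $\Tor^S_*(\Theta(T),k)$ lie in $[0,d]^n$.
\end{lemma}
\begin{proof}
Let $K$ be the Koszul complex of the elements $s_{ij}$, $i\le j$, on $k[L]$. The terms of $K\otimes T$ are good, so the Tor groups are the hypercohomology groups $H^*(G,K\otimes T)$. Their multidegrees are non-negative. By symmetry, it suffices to prove that $H^*(G,K_a\otimes T)=0$ for $a>d$, where $K_a$ is the part of degree $a$ in $x_1$.

The generators $s_{11},s_{12},\dots,s_{1n}$ have degrees $2,1,\dots,1$ in $x_1$, and the others have degree $0$. So the terms of $K_a$ are sums of modules $S^{a-j}W^*\otimes k[W^{n-1}]$ with $0\le j\le n+1$. If $r=0$ they vanish. If $r\ge1$, then $a-j\ge1-r$. Hence the sheaf $\mathcal O(a-j)$ on $\mathbb P(W)$ has sections $S^{a-j}W^*$ and no higher cohomology. Therefore $K_a$ computes the hypercohomology of the Koszul complex of the $s_{ij}$ on $\mathbb P(W)\times W^{n-1}$, twisted by $\mathcal O(a)$.

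On this variety $s_{11},\dots,s_{1n}$ form a regular sequence. Their zero scheme is the vector bundle with fibre $(\ell^\perp)^{n-1}$ over the quadric of isotropic lines $\ell\subset W$. For $r=1$ it is empty, and we are done. For $r\ge2$ the quadric is $G/G_\ell$, where $G_\ell$ is the stabilizer of an isotropic line. By Frobenius reciprocity, $H^*(G,K_a\otimes T)$ is then the hypercohomology of $G_\ell$ in a bounded complex whose terms are sums of copies of
\[
N=\ell^{-a}\otimes k[(\ell^\perp)^{n-1}]\otimes T.
\]

Let $\gamma$ be a one-parameter subgroup of $G_\ell$ with weights $1,0,-1$ on $\ell$, $\ell^\perp/\ell$, $W/\ell^\perp$. Its weights on $N$ are at most $d-a<0$. Its weights on $k[G_\ell]$, for the conjugation action, are at most $0$. So it has only negative weights on the Hochschild complex $N\otimes k[G_\ell]^{\otimes\bullet}$. Inner automorphisms act trivially on cohomology, hence $H^*(G_\ell,N)=0$.
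\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
Choose the basis of $V$ adapted to a maximal torus of $O(V)$. A multidegree $(\chi_i)$ restricts to the weight with coordinates $\pm(\chi_i-\chi_{n+1-i})$. So the smallness follows from Lemma~\ref{lem:window}.

Let $\omega=\Ext_S^{c_0}(k[D_r],S)$. This is a reflexive $k[D_r]$-module, and on $D_r^\circ$ it is the determinant of the normal bundle. The normal space at $A$ is $S^2(V/\im A)$, whose determinant is $(\det V)^d\otimes(\det\im A)^{-d}$. Now $(\det W)^2$ is trivial, and the complement of $D_r^\circ$ in $D_r$ has codimension at least $2$. By Lemma~\ref{lem:column} we obtain an equivariant map $\Theta((\det W)^d)\otimes(\det V)^d\to\omega$, which is an isomorphism on $D_r^\circ$.

Put $E=\Theta(T^*\otimes(\det W)^d)\otimes(\det V)^d$. Contraction of $T$ with $T^*$ gives
\[
E\longrightarrow\Hom_S(\Theta(T),\omega)=\Ext^{c_0}_S(\Theta(T),S)\longrightarrow R\Hom_S(\Theta(T),S)[c_0],
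\]
where the last arrow exists because the lower Ext groups vanish. Let $C$ be the cone of the composite. Both remaining assertions follow if $C$ is acyclic.

By Lemma~\ref{lem:window}, applied to $T$ and to $T^*\otimes(\det W)^d$, we can represent $C$ by a finite complex of free modules whose generators have multidegrees in $[-d,0]^n$. The complex is exact along $D_r^\circ$, where $\Theta(T)$ is the vector bundle associated with $T$. Its cohomology has $\GL(V)$-stable support. So, if $C$ is not acyclic, this support is $D_{n-q}$ for some $q\ge d$.

Restrict $C$ to the affine space of matrices $\diag(1_{n-q},Y)$, with $Y$ symmetric of size $q$. Grade it by the sum of the last $q$ degrees, so that the entries of $Y$ have degree $2$. We get a finite complex $C'$ of graded free $k[Y]$-modules, with generators of degrees in $[-dq,0]$. Its cohomology is non-zero and supported at $Y=0$. Let $\alpha\le\beta$ be the lowest and the highest degree in this cohomology. Compute $C'\otimes_{k[Y]}k$ with the Koszul complex of the $\binom{q+1}2$ variables. Its cohomology is non-zero in degree $\alpha$ and in degree $\beta+q(q+1)$, since in each of these degrees a single exterior power contributes. Hence $q(q+1)\le dq$, which contradicts $q\ge d$.
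\end{proof}

\section{The Cohen--Macaulay property}\label{sec:cm}

Put $\I_\lambda=\I(\ov{C_\lambda})$ and $R_\lambda=S_V/\I_\lambda$. We prove the first assertion of Theorem~\ref{thm:cm} in a form suited to induction.

\begin{theorem}\label{thm:res}
For every partition $\lambda$ of $n$, the ring $R_\lambda$ has an equivariant resolution $P_\bullet$ of length $c(\lambda)$, with $P_0=S_V$ and all $P_i$ in $\T_{\widehat\lambda_1+1}(V)$. In particular, $R_\lambda$ is Cohen--Macaulay and $\I_\lambda$ is good.
\end{theorem}
\begin{proof}
The case $n=0$ is trivial. Otherwise let $\lambda'$ be $\lambda$ without its first column, and let $\dim W=r=|\lambda'|$. In the notation of Section~\ref{sec:cov} we have $d=\widehat\lambda_1+1$. Moreover $c(\lambda)=c_0+c'$ with $c'=c(\lambda')$, by \eqref{eq:codim}.

Let $P'_\bullet$ be the resolution of $R_{\lambda'}$ given by induction. Its terms lie in $\T_d(W)$, because $\widehat\lambda_2\le\widehat\lambda_1$. Pull it back by $\rho$ and take invariants:
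\[
Q_\bullet=(k[L]\otimes_{S_W}P'_\bullet)^{O(W)}.
\]
This is an $O(V)$-equivariant complex of $k[D_r]$-modules of length $c'$, with $Q_0=k[D_r]$. Each $Q_i$ is a direct summand of a module $\Theta(T)$ with $T$ tilting and $d$-small. So $Q_i$ is good, and it is maximal Cohen--Macaulay by Proposition~\ref{prop:cov}.

\emph{Exactness.} Let $g\in k[D_r]$ vanish on $X_\lambda$. By Lemma~\ref{lem:column}, $\rho$ maps the open set $\{g\circ\pi\ne0\}$ into the complement of $X_{\lambda'}$, where $P'_\bullet$ is locally split exact. So $k[L]_g\otimes_{S_W}P'_\bullet$ is a bounded exact complex of good $O(W)$-modules, and its complex of invariants is exact. Thus the homology of $Q_\bullet$ is supported on $X_\lambda$, which has codimension $c'$ in $D_r$.

We now use the acyclicity lemma of Peskine and Szpiro \cite{PS}: a complex of maximal Cohen--Macaulay modules of length $c'$, exact in codimension less than $c'$, has no higher homology. Hence $Q_\bullet$ is a resolution of $k[D_r]/\mathcal J$, where $\mathcal J$ is the image of $Q_1$. Counting depths, we see that the scheme $Y$ defined by $\mathcal J$ is Cohen--Macaulay, of pure codimension $c'$ in $D_r$.

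\emph{Reducedness.} By Lemma~\ref{lem:column}, the inverse image of $Y\cap D_r^\circ$ under $\pi$ is the scheme $L^\circ\cap\rho^{-1}(\ov{C_{\lambda'}})$. This scheme is reduced, as $\rho$ is smooth on $L^\circ$. So $Y$ contains $C_\lambda$ and is reduced along it. The other orbits in $X_\lambda$ have smaller dimension, so $C_\lambda$ is dense in $Y$. Being Cohen--Macaulay and generically reduced, $Y$ is the variety $\ov{C_\lambda}$. In other words, $\mathcal J=\I_\lambda/\I(D_r)$.

\emph{The new resolution.} It remains to check the hypotheses of Lemma~\ref{lem:res}. By (G1) the map $Q_1\to\mathcal J$ is a good surjection. So $\mathcal J$ is good, and $\I_\lambda$ is good by Lemma~\ref{lem:minors}. The complex $\Ext^{c_0}_{S_V}(Q_\bullet,S_V)$ is a finite left resolution of $\Ext^{c(\lambda)}_{S_V}(R_\lambda,S_V)$. Its terms are good by Proposition~\ref{prop:cov}, so this module is good. Finally, each $\Tor_*^{S_V}(Q_i,k)$ is $d$-small by the same proposition, hence so is $\Tor_*^{S_V}(R_\lambda,k)$.
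\end{proof}

\section{Equations}\label{sec:eq}

For $F\in\End(\Lambda^aV)$, define the partial trace $\tr_iF\in\End(\Lambda^{a-i}V)$ by $(\tr_iF)_{I,J}=\sum_{|H|=i}F_{IH,JH}$. For $A\in\gl(V)$ and $b\le j$, put
\[
f_{b,j}(A)=\tr_{j-b}(\Lambda^jA)\in\End(\Lambda^bV).
\]
This is equivariant for conjugation, and it is zero when $j>n$. The polynomials of Theorem~\ref{thm:cm} are the entries of the $f_{b,j}$ with $j>\kappa_b(\lambda)$. We have
\begin{equation}\label{eq:gen}
\tr_{a-b}f_{a,j}=\binom{j-b}{a-b}f_{b,j},\qquad
\sum_jy^jf_{b,j}(A)=\det(1+yA)\,\Lambda^b\bigl(yA(1+yA)^{-1}\bigr),
\end{equation}
as one checks on diagonal matrices.

These polynomials vanish on every nilpotent matrix of type $\mu\le\lambda$. To see this, take the matrix in Jordan form. A non-zero minor $\det A_{IH,JH}$ of size $j$ selects $j$ entries equal to $1$. In each Jordan block involved, the first selected row is not a selected column, so its index belongs to $I$. At most $b$ blocks are thus involved, and $j\le\kappa_b(\mu)$. Moreover $\kappa_b(\mu)=\max_{c\le b}(\mu_1+\dots+\mu_c-c)\le\kappa_b(\lambda)$.

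Let $U_\lambda$ be the sum of the modules $\End(\Lambda^bV)^*$ over the pairs $(b,j)$ of Theorem~\ref{thm:cm}. The $f_{b,j}$ define an $O(V)$-equivariant map $\varphi_\lambda:U_\lambda\otimes S_V\to\I_\lambda$.

\begin{proposition}\label{prop:eq}
The map $\varphi_\lambda$ is a good surjection.
\end{proposition}

The proof needs two lemmas. Let $\wedge$ be the equivariant bilinear product on endomorphisms of exterior powers for which $\Lambda^b(A_1+A_2)=\sum_c\Lambda^{b-c}A_1\wedge\Lambda^cA_2$.

\begin{lemma}\label{lem:transport}
For $B\in L$ and $A=BB^*$ we have
\[
\Lambda^bB\circ f_{b,j}(B^*B)\circ\Lambda^bB^*=\sum_{c=0}^b(-1)^c\,\Lambda^{b-c}A\wedge f_{c,c+j}(A).
\]
\end{lemma}
\begin{proof}
Put $A'=B^*B$. Then $\det(1+yA')=\det(1+yA)$ and
\[
B\,yA'(1+yA')^{-1}B^*=A-y^{-1}\cdot yA(1+yA)^{-1}.
\]
Apply $\Lambda^b$, multiply by the determinant, and compare the coefficients of $y^j$ using \eqref{eq:gen}.
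\end{proof}

We regard $\Theta(\End(\Lambda^aW)^*)$ as the space of $O(W)$-invariant functions of $(B,F)\in L\times\End(\Lambda^aW)$ which are linear in $F$.

\begin{lemma}\label{lem:fft}
The entries of $\Lambda^bB\circ\tr_{a-b}F\circ\Lambda^bB^*$, for $0\le b\le a$, define a good surjection
\[
\bigoplus_{b=0}^a(\Lambda^bV\otimes\Lambda^bV)^*\otimes S_V\longrightarrow\Theta(\End(\Lambda^aW)^*).
\]
\end{lemma}
\begin{proof}
Let $\widetilde V=V\oplus k^a\oplus k^a$. This adds vectors $u_1,\dots,u_a,v_1,\dots,v_a\in W$ to $x_1,\dots,x_n$. By Lemma~\ref{lem:minors}, the map $S_{\widetilde V}\to k[W^{n+2a}]^{O(W)}$ is a good surjection. On both sides, take the semi-invariants of $\GL_a\times\GL_a$ which are multilinear and alternating in the $u_i$ and in the $v_i$. By (G1) and (G2) the result is a good surjection of $\GL(V)$-modules. Its target is $\Theta(\End(\Lambda^aW)^*)$.

An element of its source is a polynomial in formal scalar products of the vectors. A monomial containing $(u_i,u_j)$ or $(x_l,u_i)(x_l,u_j)$ is fixed by a transposition of the $u$'s, so its coefficient is zero. The same holds for the $v$'s. The remaining monomials contain $a-b$ factors $(u_i,v_j)$ for some $b$, and the other $u$'s and $v$'s are paired with $x$'s. Taking signed sums over orbits of permutations, we find that the source is the free $S_V$-module on the determinants
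\[
\det\begin{pmatrix}(u_i,v_j)&(u_i,x_J)\\(x_I,v_j)&0\end{pmatrix},\qquad |I|=|J|=b\le a.
\]
For fixed $b$ they span a copy of $(\Lambda^bV\otimes\Lambda^bV)^*$. By Laplace expansion, they correspond up to sign to the functions in the statement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
We argue by induction, with the notation of the proof of Theorem~\ref{thm:res}. The map $\varphi_{\lambda'}$ induces a map $\Theta(U_{\lambda'})\to k[D_r]$. Its image vanishes on $C_\lambda$ by Lemma~\ref{lem:column}, so it lies in $\mathcal J$. By induction and (G5), the map $P'_1\to\I_{\lambda'}$ factors through $\varphi_{\lambda'}$. Hence the good surjection $Q_1\to\mathcal J$ factors through $\Theta(U_{\lambda'})\to\mathcal J$, which is therefore a good surjection.

Compose it with the maps of Lemma~\ref{lem:fft}. We obtain a good surjection onto $\mathcal J$, defined by the covariants
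\[
\Lambda^bB\circ\tr_{a-b}f_{a,j}(B^*B)\circ\Lambda^bB^*,\qquad b\le a\le j,\quad j>\kappa_a(\lambda').
\]
By \eqref{eq:gen} and Lemma~\ref{lem:transport}, each is an equivariant combination of the $f_{c,c+j}(A)$ with $c\le b$. These all occur in $\varphi_\lambda$ or vanish, since
\[
c+j>c+\kappa_c(\lambda')\ge\kappa_c(\lambda).
\]
So our good surjection factors through the composite $\ov\varphi:U_\lambda\otimes S_V\to\I_\lambda\to\mathcal J$. By (G5), $\ov\varphi$ is a good surjection.

Let $\psi$ be the good surjection onto $\I(D_r)$ of Lemma~\ref{lem:minors}. The sum of $\psi$ and $\varphi_\lambda$ maps onto $\I_\lambda$, and its kernel is an extension of $\ker\ov\varphi$ by $\ker\psi$. So this sum is a good surjection. It factors through $\varphi_\lambda$, because $\kappa_a(\lambda)\le r$ and so the covariants $f_{a,a}=\Lambda^aA$ with $a>r$ occur in $\varphi_\lambda$. We conclude by (G5).
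\end{proof}

The generators just found vanish on $X_\lambda$, and also on the $\GL(V)$-conjugacy class of type $\lambda$. This shows that $X_\lambda=\ov{C_\lambda}$ and completes the proof of Theorem~\ref{thm:cm}.

\begin{proof}[Proof of Corollary~\ref{cor:PR}]
The given equations hold on $C_\lambda$ for $\lambda=(2^s,1^{n-2s})$. Modulo the first two of them, the generating series in \eqref{eq:gen} equals $y^b\Lambda^bA$. As $\kappa_b(\lambda)=\min(b,s)$, the only generators of $\I_\lambda$ that survive are the minors of size greater than $s$. So the scheme is $\ov{C_\lambda}$.
\end{proof}

\section{Normality conditions}\label{sec:nor}

In this section we prove parts 1 and 2 of Theorem~\ref{thm:main}. To show that a closure is not normal, we construct functions on the orbit which are integral over the coordinate ring and are excluded from it by the following lemma.

\begin{lemma}\label{lem:nocov}
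Let $\mu$ be a partition of $n$. Every $O(V)$-equivariant morphism $\ov{C_\mu}\to\Lambda^aV\otimes\Lambda^bV$ with $a\ne b$ is zero. Every $SO(V)$-equivariant morphism $\ov{C_\mu}\to\Lambda^aV$ with $0<a<n$ is zero.
\end{lemma}
\begin{proof}
The target and the ideal $\I_\mu$ are good. By (G1), the morphism extends to an equivariant morphism on $\p(V)$. Fix an orthonormal basis. The value of the extension at a diagonal matrix is fixed by all matrices $\diag(\pm1,\dots,\pm1)$, respectively by those of determinant $1$. The target has no such non-zero vector. Since conjugates of diagonal matrices are dense, the extension is zero.
\end{proof}

Let $A\in C_\lambda$. The endomorphism $\Lambda^{n_j}(A^j)$ is self-adjoint of rank one. Regarded as a tensor, it is therefore of the form
\begin{equation}\label{eq:root}
\Lambda^{n_j}(A^j)=w_j\otimes w_j,
\end{equation}
where $w_j\in\Lambda^{n_j}V$ spans the top exterior power of $\im A^j$. The stabilizer of $A$ in $O(V)$ acts on $w_j$ by the character $\varepsilon_j(g)=\det(g|\im A^j)$, and $\varepsilon_j^2=1$ by \eqref{eq:root}. If $\widehat\lambda_{j+1}=\widehat\lambda_{j+2}$, then $A$ induces an isomorphism $\im A^j/\im A^{j+1}\to\im A^{j+1}/\im A^{j+2}$. Hence
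\begin{equation}\label{eq:eps}
\widehat\lambda_{j+1}=\widehat\lambda_{j+2}\quad\Longrightarrow\quad\varepsilon_j=\varepsilon_{j+2}.
\end{equation}

\begin{theorem}[part 1 of Theorem~\ref{thm:main}]\label{thm:O}
The variety $\ov{C_\lambda}$ is normal if and only if $\lambda$ satisfies the $1$-step condition.
\end{theorem}
\begin{proof}
By \eqref{eq:codim}, an orbit $C_\mu$ has codimension one in $\ov{C_\lambda}$ only if $\mu$ is obtained by moving a box of $\lambda$ from some row $i$ to the row $i+1$. This requires $\lambda_i-\lambda_{i+1}\ge2$. So the $1$-step condition makes $\ov{C_\lambda}$ smooth in codimension one. It is then normal, by Theorem~\ref{thm:res} and Serre's criterion.

If the condition fails, then $\widehat\lambda_{j+1}=\widehat\lambda_{j+2}>0$ for some $j\ge0$. By \eqref{eq:eps} the stabilizer of $A$ fixes $w_j\otimes w_{j+2}$. This vector thus defines a non-zero equivariant morphism $C_\lambda\to\Lambda^{n_j}V\otimes\Lambda^{n_{j+2}}V$. By \eqref{eq:root}, the squares of its coordinates are polynomials in $A$. If $\ov{C_\lambda}$ were normal, the morphism would extend to it, contradicting Lemma~\ref{lem:nocov}.
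\end{proof}

We turn to $SO(V)$. Suppose that $\lambda$ has an odd part. Changing the sign on the corresponding block gives an element of the stabilizer of determinant $-1$. Then $C_\lambda$ is a single $SO(V)$-orbit, and Theorem~\ref{thm:O} applies.

Suppose that all parts of $\lambda$ are even; in particular the $1$-step condition fails. Then \eqref{eq:eps} gives $\varepsilon_0=\varepsilon_2=\dots=\varepsilon_{\lambda_1}=1$. As $\varepsilon_0=\det$, the orbit $C_\lambda$ splits into two $SO(V)$-orbits $C_\lambda^\pm$, which are exchanged by $O(V)$. It remains to prove the following.

\begin{theorem}[part 2 of Theorem~\ref{thm:main}]\label{thm:SO}
Let all parts of $\lambda$ be even. Then $\ov{C_\lambda^\pm}$ is normal if and only if $\lambda_1=2$.
\end{theorem}
\begin{proof}
Assume first that $\lambda$ is not a rectangle, say $\lambda_i>\lambda_{i+1}\ge2$. Then $0<n_2<n$. Since $\varepsilon_2=1$, the vector $w_2$ defines an $SO(V)$-equivariant morphism $w:C_\lambda^+\to\Lambda^{n_2}V$ with $w\otimes w=\Lambda^{n_2}(A^2)$. If $\ov{C_\lambda^+}$ is normal, then $w$ extends to it.

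Let $\mu$ be obtained by moving a box from row $i$ to row $i+1$. It has an odd part, so $C_\mu$ is irreducible. Being $O(V)$-stable, $C_\mu$ lies in both components of $\ov{C_\lambda}$. The rank of $A^2$ is still $n_2$ on $C_\mu$, so $w$ does not vanish there. This contradicts Lemma~\ref{lem:nocov}.

Now let $\lambda=(\ell^s)$ with $\ell$ even. Consider the pairs $(A,F_\bullet)$ with $A\in\p(V)$ and
\[
0=F_0\subset F_1\subset\dots\subset F_\ell=V,\qquad\dim F_i=is,\qquad F_i^\perp=F_{\ell-i},\qquad AF_i\subseteq F_{i-1}.
\]
They form a vector bundle over the variety of such flags. This bundle has two connected components $\widetilde X^\pm$, according to the family of the maximal isotropic subspace $F_{\ell/2}$. For $A\in C_\lambda$ the only possible flag is $F_i=\ker A^i$. So, for a suitable labelling, the projections $\widetilde X^\pm\to\ov{C^\pm_\lambda}$ are proper and birational. We distinguish two cases.

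\begin{description}
\item[$\ell\ge4$.] We exhibit a disconnected fibre, which rules out normality by Zariski's main theorem. Write $\ell=2N+2$ and $V=V_1\oplus V_2$, with $V_1=E_\ell^{\,s-1}$ and $V_2=E_{2N}\oplus E_2$. Let $A$ be multiplication by $t$. In any flag over $A$, the subspace $F_{\ell/2}$ contains $A^{\ell/2}V_1$, which is maximal isotropic in $V_1$. Hence $F_{\ell/2}=A^{\ell/2}V_1\oplus F$, with $F$ an $A$-stable maximal isotropic subspace of $V_2$. Every such $F$ occurs: extend it to an $A$-stable self-dual complete flag of $V_2$, and add the flag of kernels in $V_1$.

An element $(\alpha,\beta)\in F$ generates an isotropic submodule, so $\alpha^2+t^{2N-2}\beta^2\equiv0\pmod{t^{2N}}$. Thus $\alpha=t^{N-1}\alpha'$ with $\alpha'^2+\beta^2\equiv0\pmod{t^2}$. Either $t$ divides both $\alpha'$ and $\beta$, or $\beta\equiv\pm\sqrt{-1}\,\alpha'\pmod{t^2}$. So $F$ is one of the three maximal isotropic submodules
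\[
F^0=t^NE_{2N}\oplus tE_2,\qquad F^\pm=k[t]\cdot(t^{N-1},\pm\sqrt{-1}).
\]
Each of $F^\pm$ meets $F^0$ in a hyperplane, so $F^+$ and $F^-$ belong to one family and $F^0$ to the other. In one of the components $\widetilde X^\pm$, the fibre over $A$ therefore maps onto a set of two points. The two closures are isomorphic, so neither is normal.

\item[$\ell=2$.] Here $\widetilde X^+$ is the homogeneous bundle with fibre $S^2F_1$. By (G3) and Lemma~\ref{lem:minors}, the $\GL(F_1)$-module $k[S^2F_1]$ has a good filtration. Its highest weights are the $2\nu$, for $\nu$ a partition with at most $s$ parts, each occurring once. These weights are dominant for $SO(V)$. By Kempf's vanishing theorem \cite[II.4.5]{Ja}, the structure sheaf of $\widetilde X^+$ has no higher cohomology, and $H^0(\widetilde X^+,\mathcal O)$ is a good $SO(V)$-module with the same highest weights.

Take a hyperbolic basis of $V$ beginning with a basis of $F_1$. The monomials in $\delta_1,\dots,\delta_s$ are highest weight vectors of $S_V$ which do not vanish on $S^2F_1$, and they account for all the weights $2\nu$. By (G4), the map $S_V\to H^0(\widetilde X^+,\mathcal O)$ is surjective. Hence $\ov{C_\lambda^+}$ is normal.\qedhere
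\end{description}
\end{proof}

In characteristic zero, the case $\ell=2$ is an instance of Kempf's theorem on collapsings \cite{Ke}.

\begin{remark}
Theorem~\ref{thm:cm} does not extend to $SO(n)$-orbits. Let $k=\mathbb C$ and let all parts of $\lambda$ be even. By \cite{Se,Oh}, the transverse singularity of $\ov{C_\lambda}$ along an orbit of codimension one is a curve $y^2=x^m$, with $m=\lambda_i-\lambda_{i+1}$ even. It has two smooth branches, one in each of the $\ov{C_\lambda^\pm}$. So these varieties are smooth in codimension one. By Theorem~\ref{thm:SO} and Serre's criterion, they are not Cohen--Macaulay when $\lambda_1\ge4$.
\end{remark}

\section{Rational singularities}\label{sec:rat}

In this section $k$ has characteristic zero, and we prove part 3 of Theorem~\ref{thm:main}. For $\lambda=(2,\dots,2)$ it follows from the vanishing of higher cohomology in the last proof. For the other cases we use the criterion of Flenner and Watanabe \cite{Fl,Wa}. It states that a positively graded normal Cohen--Macaulay domain has rational singularities, provided that it has them away from the vertex and that its canonical module is concentrated in positive degrees.

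Let $e\in C_\lambda$, and complete it to an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\kl$ and $f\in\p$ \cite{KR}. The reductive part of the stabilizer of $e$ is a product of orthogonal groups, so all its characters have order at most $2$. Hence the square of the canonical bundle of $C_\lambda$ has a nowhere vanishing $O(V)$-invariant section $\Omega_\lambda$, unique up to a scalar. Define $\nu(\lambda)$ by requiring that the dilation $A\mapsto t^2A$ pull back $\Omega_\lambda$ to $t^{\nu(\lambda)}\Omega_\lambda$.

\begin{lemma}\label{lem:weight}
If $\lambda$ satisfies the $1$-step condition and $\mu<\lambda$, then $\nu(\lambda)>\nu(\mu)$.
\end{lemma}
\begin{proof}
The map $\phi_t=t^2\Ad(t^{-h})$ fixes $e$ and has the same effect on $\Omega_\lambda$ as the dilation. It acts on $T_eC_\lambda\cong\kl/\kl^e$ by $\Ad(t^{-h})$. Since $h$ has trace zero on $\kl$, we get $\nu(\lambda)=2\tr(h|\kl^e)$. Polynomials in $e$ are self-adjoint, so $\kl^e\cong\bigoplus_{i<j}\Hom(E_{\lambda_i},E_{\lambda_j})^e$. The weights of $h$ on this summand are $\lambda_i+\lambda_j-2a$ with $1\le a\le\lambda_j$. Thus
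\[
\nu(\lambda)=2\sum_{i<j}(\lambda_i-1)\lambda_j=n^2+2n-\sum_j(\lambda_j^2+2j\lambda_j).
\]
It follows that
\[
\nu(\lambda)-\nu(\mu)=\sum_j(\mu_j-\lambda_j)^2+2\sum_j(\lambda_j+j)(\mu_j-\lambda_j).
\]
The sequence $\lambda_j+j$ is weakly increasing by the $1$-step condition, and the partial sums of $\mu_j-\lambda_j$ are at most $0$. Summation by parts shows that the last sum is non-negative.
\end{proof}

In the notation of \cite{Tr}, the difference $\nu(\lambda)-\nu(\mu)$ is $2(r(\lambda,\mu)-c(\lambda,\mu))$, and its positivity is also proved there.

\begin{theorem}[part 3 of Theorem~\ref{thm:main}]
If $\lambda$ satisfies the $1$-step condition, then $\ov{C_\lambda}$ has rational singularities.
\end{theorem}
\begin{proof}
We prove the assertion along each orbit $C_\mu$ with $\mu<\lambda$, by descending induction on $\mu$. Take a triple $(e,h,f)$ with $e\in C_\mu$. The slice $\Sigma=e+\p^f$ is contracted to $e$ by the maps $\phi_t=t^2\Ad(t^{-h})$, and the action map $O(V)\times\Sigma\to\p$ is smooth. So $Y=\Sigma\cap\ov{C_\lambda}$ is positively graded, normal and Cohen--Macaulay, and it suffices to show that it has rational singularities. The points of $Y$ other than $e$ lie in larger orbits, so they are covered by the induction.

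Let $Y^\circ=\Sigma\cap C_\lambda$. It is smooth, and its complement in $Y$ has codimension at least $2$. Its normal bundle in $C_\lambda$ is trivial with fibre $\p/\p^f\cong T_eC_\mu$, compatibly with $\phi_t$. Dividing $\Omega_\lambda$ by $\Omega_\mu(e)$, we obtain a nowhere vanishing section $\Omega$ of the square of the canonical bundle of $Y^\circ$. It is homogeneous of degree $\nu(\lambda)-\nu(\mu)$, which is positive by Lemma~\ref{lem:weight}.

If $\sigma$ is a non-zero homogeneous element of the canonical module of $Y$, then $\sigma^2=g\,\Omega$ with $g$ regular on $Y^\circ$. By normality $g\in k[Y]$, so $\deg g\ge0$ and $\deg\sigma>0$. The criterion of Flenner and Watanabe now applies.
\end{proof}

\end{document}
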